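\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Large eigenvalues on $p$-forms in a conformal class:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Colbois and El Soufi proved that, on a closed manifold of dimension $n\ge4$, every conformal class contains metrics of given volume whose first positive eigenvalues on $p$-forms, $2\le p\le n-2$, are all arbitrarily large. We give a short proof of this theorem. The metric is multiplied by a large factor on a thin slab of a coordinate cube. The volume tends to infinity, and the Green operator of the initial metric keeps the eigenvalues away from zero. Only the Hodge theorem for one fixed metric and a one-variable inequality are used.
\end{abstract}

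\section{Introduction and Statement of Results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$ and volume $V(g)$. We write
$$0<\lambda_{1,p}(g)\le\lambda_{2,p}(g)\le\cdots$$
for the positive eigenvalues of the Laplacian $\Delta_g=dd^*+d^*d$ on forms of degree $p$. The product $\lambda_{k,p}(g)V(g)^{2/n}$ is unchanged when $g$ is multiplied by a constant. The following facts are known about its size.

\begin{itemize}
\item[(i)] Over all metrics on $M$, it is unbounded for $p=0$ and $n\ge3$ (Colbois and Dodziuk [CD]), and for $2\le p\le n-2$ (Gentile and Pagliara [GP]).

\item[(ii)] Over a conformal class $[g]$, it is bounded for $p=0$ (El Soufi and Ilias [EI] for $k=1$, Korevaar [K] in general): there is a constant $C([g])$ such that, for all $k\ge1$ and all $g'$ conformal to $g$,
\begin{equation}\label{kor}
\lambda_{k,0}(g')V(g')^{2/n}\le C([g])\,k^{2/n}.
\end{equation}
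Upper bounds for $p=1$, $n-1$ and $n$ follow from this one.

\item[(iii)] In the remaining degrees, it is unbounded on every conformal class (Colbois and El Soufi [CE]).
\end{itemize}

The proof of (iii) in [CE] replaces $g$ by a nearby metric which is flat on a ball, and turns this ball conformally into a long cylinder closed by a hemisphere. The eigenvalues are bounded below by means of McGowan's gluing lemma [Mc], [GP] and of the spectrum of the cylinder under absolute boundary conditions. Dodziuk's comparison theorem [D] then brings the estimate back to the class of $g$, and Hodge duality completes the range of degrees.

Jammes adapted this construction to manifolds with boundary [J3] and observed that it also applies to coexact $1$-forms in dimension $3$ [J2]. In that dimension, an appendix of [EGP] gives another treatment of conformal eigenvalue bounds, by means of the curl operator.

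\medskip

{\it Problem: can (iii) be proved directly on $(M,g)$, without a model geometry and without gluing?}

\medskip

We show that it can, by a single computation valid for all the dimensions and degrees concerned. The statement is that of [CE, Theorem 1.1].

\begin{theorem}\label{main}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge4$. For every $A>0$, some metric $g_A$ conformal to $g$ satisfies $V(g_A)=V(g)$ and
$$\lambda_{1,p}(g_A)\ge A\qquad\hbox{for all } p\in[2,n-2].$$
\end{theorem}

Together with (\ref{kor}), it yields the comparison with the spectrum on functions which was also obtained in [CE].

\begin{corollary}\label{cor}
If $n\ge4$ and $N\ge1$, the conformal class of $g$ contains a metric $g'$ such that $\lambda_{1,p}(g')>\lambda_{N,0}(g')$ for all $p\in[2,n-2]$, and $\lambda_{k,1}(g')=\lambda_{k,0}(g')$ for all $k\le N$.
\end{corollary}

Several ingredients of our argument have precedents. Letting the volume grow while the eigenvalues stay bounded below is the strategy of [GP] and [CE]. Bounding eigenvalues through the norms of primitives goes back to [D] and [Mc]. The closest argument we know is that of Jammes [J1], who controls primitives by a Sobolev inequality for one fixed metric in order to bound middle-degree eigenvalues from below on a whole conformal class. Placing an inverse operator between two weights is the Birman--Schwinger device; see [Ma] for its use with conformal Dirac eigenvalues. Finally, densities concentrated in thin layers are familiar from the Steklov problem [LP]. What we add is the observation that a conformal factor supported in a slab makes the required weighted estimate immediate.

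\section{Proof of Results}

The idea is to multiply lengths by a factor of size $K$ on a slab of thickness $\varepsilon$. This adds a volume of order $K^n\varepsilon$. On the other hand, the estimate for primitives of exact forms of degree $2,\dots,n-1$ involves only $K^s\sqrt\varepsilon$ with $s\le (n-1)/2$. The choice $\varepsilon=K^{1-n}$ makes the first quantity large and keeps the second bounded.

Throughout, $\|\cdot\|$ denotes the $L^2$ norm of the {\it fixed} metric $g$ on forms of all degrees, and also the associated operator norm. Functions act on forms by multiplication.

We first recall what we need from the Hodge theorem (see [T, Ch.~5, \S8]). Let $G$ be the Green operator of $g$, which is zero on harmonic forms and inverts $\Delta_g$ on their orthogonal complement. It is self-adjoint, preserves degree and smoothness, commutes with $d$ and $d^*$, and is bounded from $L^2$ to the Sobolev space $H^2$. Hence the operator
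$$T=(d+d^*)\,G$$
has the following two properties.
\begin{itemize}
\item[(a)] $T$ is self-adjoint on $L^2$ and bounded from $L^2$ to $H^1$.
\item[(b)] If $\omega$ is a smooth exact $q$-form, then $T\omega=d^*G\omega$ is a smooth $(q-1)$-form and $dT\omega=\Delta_gG\omega=\omega$.
\end{itemize}
We also use the following remark, valid for any metric. If $\alpha$ is an eigenform with eigenvalue $\lambda>0$, then either $d\alpha$ is an eigenform with the same eigenvalue, or $d\alpha=0$ and $\alpha=\lambda^{-1}dd^*\alpha$ is exact.

\bigskip
\noindent{\it Proof of Corollary \ref{cor}.}
Apply Theorem \ref{main} with $A>C([g])\,(N/V(g))^{2/n}$ and put $g'=g_A$. By (\ref{kor}), $\lambda_{N,0}(g')<A\le\lambda_{1,p}(g')$ for $2\le p\le n-2$. By the remark above, every eigenform of degree $1$ with eigenvalue $\lambda\in(0,A)$ is exact. Thus $d$ maps the $\lambda$-eigenfunctions bijectively onto the $\lambda$-eigenforms of degree $1$, and the two spectra agree on $(0,A)$ with multiplicities.\hfill$\Box$

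\bigskip
\noindent{\it Proof of Theorem \ref{main}.}
Fix a chart of $M$ containing the closed cube $Q=[0,1]^n$, with coordinates $(t,y)\in[0,1]\times[0,1]^{n-1}$. Fix also a nonzero function $\psi\in C_c^\infty((0,1)^n)$ with $0\le\psi\le1$. The positive constants $c$, $C$ and $B$ below depend only on $(M,g)$ and on these choices.

\medskip
\noindent{\it Step 1: the metric.}
For $K\ge1$, put $\varepsilon=K^{1-n}$ and let $\chi$ be the characteristic function of the slab $S=[0,\varepsilon]\times[0,1]^{n-1}$. Define the smooth metric $g_K=\rho^2g$ by
$$\rho=1+(K-1)\,\psi(t/\varepsilon,y)\ \hbox{ on } S,\qquad \rho=1\ \hbox{ on } M\setminus S.$$
Since $\rho\ge K\psi(t/\varepsilon,y)$ on $S$, we have
\begin{equation}\label{vol}
V(g_K)=\int_M\rho^n\,dv_g\ge cK^n\varepsilon=cK.
\end{equation}
Since $1\le\rho\le K$ and $\rho=1$ outside $S$, we have, for every real number $s$ of either sign,
\begin{equation}\label{rho}
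0<\rho^s\le 1+K^s\chi.
\end{equation}

\medskip
\noindent{\it Step 2: $T$ is small on the slab.}
Let $f$ be a smooth function on $Q$. For $t,t'\in[0,1]$,
$$f(t,y)^2\le f(t',y)^2+\int_0^1 2\,|f\,\partial_tf|(\tau,y)\,d\tau.$$
Integrating over $t\in[0,\varepsilon]$, $t'\in[0,1]$ and $y\in[0,1]^{n-1}$ gives
$$\int_S f^2\,dt\,dy\le\varepsilon\int_Q\left(2f^2+(\partial_tf)^2\right)dt\,dy.$$
Applied to the coefficients of a form $u$ in the fixed chart, this shows that $\|\chi u\|$ is at most a fixed multiple of $\sqrt\varepsilon\,\|u\|_{H^1}$, first for smooth $u$ and then, by density, for $u\in H^1$. By (a), $\|\chi T\|\le C\sqrt\varepsilon$. As $T\chi$ is the adjoint of $\chi T$, we obtain
\begin{equation}\label{slab}
\|\chi T\chi\|\le\|T\chi\|=\|\chi T\|\le C\sqrt\varepsilon.
\end{equation}

\medskip
\noindent{\it Step 3: the eigenvalues stay bounded below.}
Let $2\le p\le n-2$ and $\lambda=\lambda_{1,p}(g_K)$. By the remark above, $\Delta_{g_K}$ has an exact eigenform $\omega$ with eigenvalue $\lambda$ and degree $q\in\{p,p+1\}$. In particular $2\le q\le n-1$. Put
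$$a=\frac n2-q+1,\qquad b=q-\frac n2 .$$
Each of the three numbers $a$, $b$ and $a+b=1$ is at most $(n-1)/2$. Hence $K^a$, $K^b$ and $K^{a+b}$ are all at most $1/\sqrt\varepsilon$. Multiplication by a function with values in $[0,1]$ has norm at most $1$, so (\ref{rho}) and (\ref{slab}) give
\begin{align}
\|\rho^aT\rho^b\|&\le\|(1+K^a\chi)\,T\,(1+K^b\chi)\| \nonumber\\
&\le\|T\|+K^a\|\chi T\|+K^b\|T\chi\|+K^{a+b}\|\chi T\chi\| \nonumber\\
&\le\|T\|+3C=:B. \label{key}
\end{align}

Denote by $\langle\cdot,\cdot\rangle_K$, $\|\cdot\|_K$ and $d^*_K$ the $L^2$ product, the $L^2$ norm and the codifferential of $g_K$. A form $u$ of degree $j$ satisfies $\|u\|_K=\|\rho^{\frac n2-j}u\|$. By (b), the $(q-1)$-form $\theta=T\omega$ is a primitive of $\omega$, and by (\ref{key}),
$$\|\theta\|_K=\|\rho^aT\omega\|\le B\,\|\rho^{-b}\omega\|=B\,\|\omega\|_K.$$
Since $\omega$ is a closed eigenform, $\|d_K^*\omega\|_K^2=\lambda\|\omega\|_K^2$. Therefore
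$$\|\omega\|_K^2=\langle d\theta,\omega\rangle_K=\langle\theta,d_K^*\omega\rangle_K\le B\sqrt\lambda\,\|\omega\|_K^2,$$
that is, $\lambda_{1,p}(g_K)\ge B^{-2}$.

\medskip
\noindent{\it Step 4: normalization.}
The metric $\bar g_K=\left(V(g)/V(g_K)\right)^{2/n}g_K$ is conformal to $g$ and has volume $V(g)$. By Step 3 and (\ref{vol}), for all $p\in[2,n-2]$,
$$\lambda_{1,p}(\bar g_K)=\left(\frac{V(g_K)}{V(g)}\right)^{2/n}\lambda_{1,p}(g_K)\ge\frac1{B^2}\left(\frac{cK}{V(g)}\right)^{2/n}.$$
It remains to take $g_A=\bar g_K$ with $K$ large enough.\hfill$\Box$

\bigskip
\noindent{\it Remark.}
The estimate (\ref{key}) also holds for $n=3$ and $q=2$. It thus recovers the result on coexact $1$-forms noted in [J2], since these have the same spectrum as exact $2$-forms. For $q=1$ or $q=n$, one of the exponents $a$, $b$ equals $n/2$ and the argument breaks down, as it must in view of (ii).

\end{document}
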